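\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ple}{\preccurlyeq}

\title{Canonical trees of tangles in sequences of separation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a tree-of-tangles theorem that is both canonical and efficient, and which needs neither a submodular order function nor robustness. For sequences of structurally submodular separation systems with an exchange property, it characterises the sets of profiles that have a tree of tangles and shows that all of them have a canonical one. An example on five points shows that the compatibility condition of Elbracht, Kneip and Teegen cannot take the place of the exchange property.
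\end{abstract}

\section{Introduction}

A tangle describes a highly connected region of a graph by choosing, for each separation of small order, the side on which that region lies. Robertson and Seymour, who invented tangles for their work on graph minors, showed that few separations are needed to tell all the tangles of a graph apart, and that these can be chosen so as not to cross:

\begin{THM}[\cite{GMX}]\label{thm:RS}
Every finite graph has a nested set of separations which efficiently distinguishes all its distinguishable tangles.
\end{THM}

Here `efficiently' means that each pair of tangles is distinguished by a separation of the least order possible for that pair. Such a nested set is called a \emph{tree of tangles}.

Later work has strengthened Theorem~\ref{thm:RS} in two directions. The first asks for a \emph{canonical} tree of tangles, one whose construction commutes with isomorphisms. Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} found such a construction for the blocks of a graph. Diestel, Hundertmark and Lemanczyk extended it to profiles, which include both blocks and tangles and make sense in abstract separation systems:

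\begin{THM}[{\cite[Theorem~3.6]{DHL}}]\label{thm:DHL}
In a universe of separations with a submodular order function, every robust set of profiles is efficiently distinguished by a canonical nested set.
\end{THM}

Some assumption on the profiles is needed here, since even in a graph there are sets of profiles with no tree of tangles. Robustness is the customary assumption. It is sufficient for a tree of tangles to exist, but not necessary.

The second direction does without the order function, and asks only that the separation system be \emph{structurally submodular}: it has to contain the join or the meet of any two of its elements. This is a proper generalisation~\cite{Structure}. The following theorem is due to Diestel, Erde and Wei{\ss}auer, except for canonicity, which was added by Elbracht and Kneip:

\begin{THM}[{\cite[Theorem~6]{DEW}, \cite[Theorem~2]{EK}}]\label{thm:EK}
Every set of profiles of a structurally submodular separation system is distinguished by a canonical nested set.
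\end{THM}

Theorem~\ref{thm:EK} concerns a single separation system, so it cannot speak of efficiency or of profiles of different orders. Elbracht, Kneip and Teegen recovered both by working with an ascending sequence $\cS=(S_1,\dots,S_n)$ of separation systems. The role of the order of a separation $s$ is then played by its \emph{level}~$|s|$, the least $i$ with $s\in S_i$.

\begin{THM}[{\cite[Theorem~1.4]{EKT}}]\label{thm:EKT}
Every robust set of profiles in a compatible sequence of structurally submodular separation systems is efficiently distinguished by some nested set.
\end{THM}

The nested set in Theorem~\ref{thm:EKT} is not canonical, so this theorem implies only the non-canonical parts of Theorems~\ref{thm:DHL} and~\ref{thm:EK}. It also retains the assumption of robustness.

In this paper we address both points. Let us say that $\cS$ has the \emph{exchange property} for a set $\cP$ of profiles if
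\[ |r\vee s|\le|r|\quad\text{or}\quad|r\wedge s|\le|s| \tag{E}\label{E} \]
whenever $r$ and $s$ are crossing oriented separations each of which efficiently distinguishes two profiles in~$\cP$. If $|r|=|s|$, then \eqref{E} follows from structural submodularity. If the levels come from a submodular order function, then \eqref{E} holds for all $r$ and~$s$.

In place of robustness we use a condition that every tree of tangles trivially satisfies. A set $W$ of separations is \emph{self-supporting} for $\cP$ if it efficiently distinguishes $\cP$ and, for every $w\in W$, so does the set of those elements of $W$ that are nested with~$w$. Our main result is the following:

\begin{restatable}{THM}{mainThm}\label{thm:main}
Let $\cP$ be a set of profiles in a sequence $\cS$ of structurally submodular separation systems, and suppose that $\cS$ has the exchange property for~$\cP$. Then the following are equivalent:
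\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cP$ has a tree of tangles;
\item there is a self-supporting set for $\cP$;
\item $\cP$ has a tree of tangles that is invariant under all automorphisms of $(\cS,\cP)$.
\end{enumerate}
If they hold, a tree of tangles $N(\cS,\cP)$ can be chosen canonically: every isomorphism $\varphi$ between two such pairs $(\cS,\cP)$ and $(\cS',\cP')$ satisfies $\varphi(N(\cS,\cP))=N(\cS',\cP')$.

Moreover, \textup{(i)--(iii)} hold whenever $\cP$ is robust.
\end{restatable}

For robust profiles Theorem~\ref{thm:main} is a canonical counterpart of Theorem~\ref{thm:EKT}, and it accounts for the canonicity in both Theorem~\ref{thm:DHL} and Theorem~\ref{thm:EK}. For arbitrary profiles it replaces robustness by a necessary and sufficient condition, which can be tested greedily. This goes beyond Theorem~\ref{thm:DHL} even for graphs: \emph{any} set of profiles of a graph that has a tree of tangles has a canonical one.

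Theorem~\ref{thm:main} does not assume compatibility, but neither does compatibility imply the exchange property. One might therefore hope to make Theorem~\ref{thm:EKT} canonical exactly as it stands. This is impossible, even if we give up efficiency:

\begin{restatable}{THM}{pentagonThm}\label{thm:pentagon}
There are a compatible sequence $\cS=(S_1,S_2)$ of structurally submodular systems of bipartitions of a five-element set, and a robust set $\cP$ of three profiles in~$\cS$, such that no nested set which distinguishes $\cP$ is invariant under the automorphisms of $(\cS,\cP)$.
\end{restatable}

The automorphism responsible for this swaps two of the profiles. Our last result shows that only automorphisms which move a profile can cause such a failure. It strengthens Theorem~\ref{thm:EKT} under that theorem's own hypotheses:

\begin{restatable}{THM}{fixedThm}\label{thm:fixed}
Every robust set $\cP$ of profiles in a compatible sequence $\cS$ of structurally submodular separation systems has a tree of tangles whose elements are fixed by all the automorphisms of $(\cS,\cP)$ that map each profile in $\cP$ to itself.
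\end{restatable}

Our proof of Theorem~\ref{thm:main} builds on several earlier ideas. As in~\cite{EK}, we construct the tree from its leaves inwards and take infima in the separation system rather than in the universe. The \emph{tight} separations of Section~\ref{sec:tight} are a version, for several levels at once, of Albrechtsen's good separations~\cite{Albrechtsen} and of the emulating separations of Diestel and Oum~\cite{DO}. The extremal argument for their existence is modelled on the proof in~\cite{DEW} that submodular systems are separable. In Section~\ref{sec:main} we apply the shifting technique of~\cite{DO} to self-supporting sets, and it is this step which removes the need for robustness. Ordinal forms of submodularity like \eqref{E} are themselves not new; compare~\cite{MS}.

The entanglements of Carmesin and Kurkofka~\cite{CK} and the recent theorem of von Bergen and Diestel~\cite{vBD} generalise Theorem~\ref{thm:RS} in another way: they keep a submodular order function but admit objects other than profiles. Our results are complementary to theirs.

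We give applications of Theorem~\ref{thm:main} in Section~\ref{sec:appl}, and prove Theorems~\ref{thm:pentagon} and~\ref{thm:fixed} in Section~\ref{sec:compatible}.

\section{Separation systems and profiles}\label{sec:terms}

We use the terminology of~\cite{ASS} and~\cite{EKT}, except that we omit arrows: letters such as $r$ and $s$ always denote oriented separations. All structures are finite.

A \emph{separation system} is a poset with an order-reversing involution $s\mapsto s^*$. We call $s$ and $s^*$ the \emph{orientations} of~$s$. A \emph{universe} is a separation system $U$ which is a lattice; it satisfies $(r\vee s)^*=r^*\wedge s^*$. A set $S\sub U$ closed under ${}^*$ is \emph{(structurally) submodular} if $r\vee s\in S$ or $r\wedge s\in S$ for all $r,s\in S$.

Two separations are \emph{nested} if they have comparable orientations, and otherwise they \emph{cross}. A set is nested if no two of its elements cross. The four \emph{corners} of $r$ and $s$ are the joins of an orientation of $r$ with an orientation of~$s$. We consider them up to orientation and count them with multiplicity. They form two \emph{opposite} pairs, $\{r\vee s,\,r\wedge s\}$ and $\{r\vee s^*,\,r\wedge s^*\}$.

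A \emph{profile} of $S\sub U$ is a set $P\sub S$ which contains exactly one element of $\{s,s^*\}$ for each $s\in S$, which is \emph{consistent} in that there are no $r,s\in P$ with $r^*\le s$ and $r\notin\{s,s^*\}$, and which satisfies
\[ (r\vee s)^*\notin P\quad\text{for all }r,s\in P. \tag{P}\label{P} \]
We say that $P$ \emph{orients} the elements of~$S$. By \eqref{P}, none of them satisfies $s=s^*$.

We do not assume profiles to be regular, so a profile may contain some $s$ with $s^*<s$. To accommodate this, write $r\ple s$ if $r\le s$ and $r\ne s^*$. Note that $r\ple s$ is equivalent to $s^*\ple r^*$. We shall often use two immediate consequences of the definitions:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $r\ple s$, and a profile contains $s$ and orients $r$, then it contains $r$.
\item\label{C2} If $r\le s$, and some profile contains both $r$ and $s$ or both $r^*$ and $s^*$, then $r\ple s$.
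\end{enumerate}

By a \emph{sequence} $\cS=(S_1,\dots,S_n)$ we always mean submodular separation systems $S_1\sub\dots\sub S_n$ in a universe~$U$. Separations outside $S_n$ have level~$\infty$. A \emph{profile in $\cS$} is a profile of some~$S_i$. If it orients $s$, then it orients every separation of level at most~$|s|$.

A separation \emph{distinguishes} two profiles $P$ and $Q$ if they contain different orientations of it. If there is such a separation, then $P$ and $Q$ are \emph{distinguishable}, and $\kappa(P,Q)$ denotes the least level of one. Those of level $\kappa(P,Q)$ distinguish $P$ and $Q$ \emph{efficiently}. We keep track of their orientations by putting
\[ A(P,Q):=\{\,s : s^*\in P,\ s\in Q,\ |s|=\kappa(P,Q)\,\}, \]
so that $A(Q,P)$ consists of the inverses of the elements of $A(P,Q)$. For a set $\cP$ of profiles in $\cS$ let $D(\cP)$ be the union of the sets $A(P,Q)$ over all distinguishable $P,Q\in\cP$. A set of separations \emph{(efficiently) distinguishes $\cP$} if every two distinguishable profiles in $\cP$ are (efficiently) distinguished by one of its elements. A \emph{tree of tangles} for $\cP$ is a nested subset of $D(\cP)$ that is closed under ${}^*$ and efficiently distinguishes~$\cP$.

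An \emph{isomorphism} from $(\cS,\cP)$ to $(\cS',\cP')$ is an isomorphism of posets $S_n\to S'_n$ that commutes with~${}^*$, maps each $S_i$ onto $S'_i$, and maps $\cP$ onto~$\cP'$. It need not extend to the universes.

The remaining two definitions, taken from~\cite{EKT}, will not be needed before Section~\ref{sec:appl}. The sequence $\cS$ is \emph{compatible} if, whenever $r\in S_i$ and $s\in S_j$ with $i\le j$, at least two corners of $r$ and $s$ lie in $S_i$ or at least three lie in~$S_j$. The set $\cP$ is \emph{robust} if for all $P,Q,Q'\in\cP$, all $r\in Q\cap Q'$ with $r^*\in P$, and all $s$ that efficiently distinguish $Q$ and~$Q'$, some orientation $s'$ of $s$ satisfies $r^*\vee s'\in P$ or $|r\vee s'|\le|s|$.

\section{Tight separations}\label{sec:tight}

In this section we select the first separations of our tree of tangles. They will have the lowest relevant level, and it will be possible to uncross other efficient distinguishers from them without raising their level.

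Throughout the section let $\cP$ be a set of at least two pairwise distinguishable profiles in~$\cS$, and assume that $\cS$ has the exchange property for~$\cP$. All profiles mentioned lie in~$\cP$. Put $D:=D(\cP)$, and let $k$ be the least value of $\kappa$ on~$\cP$. Then every profile orients all of~$S_k$. Every element of $S_k$ that distinguishes two profiles has level $k$ and distinguishes them efficiently.

A profile need not orient the separations of higher level, but it may still lie on one side of such a separation in the following sense. We say that $t\in D$ is \emph{below} a profile $Q$ if $t\ple q$ for some $q\in Q\cap S_k$. For $|t|=k$ this just means that $t\in Q$. Our first lemma extends \eqref{P} to the separations below a profile.

\begin{LEM}\label{lem:absorb}
Let $r\in A(P,Q)$, and let $t\in D$ be below~$Q$. If $|r\vee t|\le|r|$, then $r\vee t\in A(P,Q)$.
\end{LEM}

\begin{proof}
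Put $u:=r\vee t$ and $i:=|r|\ge k$. Both $P$ and $Q$ orient~$S_i$. It suffices to show that $u\in Q$, since then $u^*\ple r^*$ by \ref{C2} and hence $u^*\in P$ by~\ref{C1}.

Pick $q\in Q\cap S_k$ with $t\ple q$. If $t=q$, then $u\in Q$ by~\eqref{P}, so assume that $t\ne q$. As $t\in D$, some profile $X$ contains~$t^*$. By \ref{C1} we have $q\notin X$, so $q^*\in X$. A second application of \ref{C1} gives $t\not\le q^*$.

Since $S_i$ is submodular, it contains $u\wedge q$ or $u\vee q$. Suppose first that $u\wedge q\in S_i$. From $t\le u\wedge q$ we see that $u\wedge q\ne q^*$, so $u\wedge q\in Q$ by~\ref{C1}. Hence $u=r\vee(u\wedge q)$ lies in $Q$ by~\eqref{P}.

Suppose now that $u\vee q\in S_i$. This separation equals $r\vee q$, so it lies in $Q$ by~\eqref{P}. Its inverse is not~$u$, as otherwise $t\le u\le q^*$. Thus $u\ple u\vee q$, and $u\in Q$ by~\ref{C1}.
\end{proof}

The next lemma is the only point at which our construction uses~\eqref{E}.

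\begin{LEM}\label{lem:exchange}
Let $r\in A(P,Q)$ and $s\in A(X,Y)$. If $s$ is below $Q$ and $r^*$ is below~$X$, then $r\vee s\in A(P,Q)$ or $r\wedge s\in A(X,Y)$.
\end{LEM}

\begin{proof}
We first check that $r$ and $s$ satisfy~\eqref{E}. If they cross this is our assumption, and if they are comparable it is trivial. There remain the cases $r^*\le s$ and $s\le r^*$. Pick $q\in Q$ and $p\in X$ with $s\le q$ and $r^*\le p$. If $r^*\le s$, then $r^*\le q$, and the consistency of $Q$ forces $r=q$. If $s\le r^*$, then $s\le p$, and the consistency of $X$ forces $s^*=p$. In both cases $s\le r$, so $r$ and $s$ are comparable after all.

If $|r\vee s|\le|r|$, then $r\vee s\in A(P,Q)$ by Lemma~\ref{lem:absorb}. If $|r\wedge s|\le|s|$, the same lemma applied to $s^*\in A(Y,X)$ and $r^*$ gives $s^*\vee r^*\in A(Y,X)$, that is, $r\wedge s\in A(X,Y)$.
\end{proof}

We are looking for separations $r$ for which the second outcome of Lemma~\ref{lem:exchange} always occurs. Since isomorphisms need not respect the universe, we phrase this in terms of~$S_n$. If $r,u\in S_n$ have an infimum in the poset $S_n$, we denote it by $r\sqcap u$. Note that $r\sqcap u=r\wedge u$ whenever $r\wedge u\in S_n$.

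A separation $r\in D\cap Q$ of level $k$ is \emph{$Q$-tight} if it has the following property:
\begin{quote}
whenever $X$ and $Y$ are distinct profiles with $r^*\in X$, and $u\in A(X,Y)$ is below~$Q$, the infimum $r\sqcap u$ exists and lies in $A(X,Y)$.
\end{quote}
In this situation $r\sqcap u\ple r$ by~\ref{C2}, because $X$ contains the inverses of both. A separation is \emph{tight} if it is $Q$-tight for some~$Q$.

There are separations which are tight in both directions:

\begin{LEM}\label{lem:exists}
If $\kappa(P,Q)=k$, then $A(P,Q)$ has a $Q$-tight element. If $r$ is minimal among the $Q$-tight elements of $A(P,Q)$, then $r^*$ is $P$-tight.
\end{LEM}

\begin{proof}
For the first assertion let $r$ be maximal in $A(P,Q)$. Let $r^*\in X$, and let $u\in A(X,Y)$ be below~$Q$. By Lemma~\ref{lem:exchange} we have $r\wedge u\in A(X,Y)$ or $r\vee u\in A(P,Q)$. In the latter case $u\le r$ by maximality, so again $r\wedge u=u\in A(X,Y)$. Hence $r$ is $Q$-tight.

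Now let $r$ be minimal among the $Q$-tight elements of $A(P,Q)$. Taking inverses in the definition of tightness, we see that it suffices to prove the following for all distinct profiles $Z,Z'$ with $r\in Z'$:
\begin{quote}
if $t\in A(Z,Z')$ and $t^*$ is below $P$, then $r\vee t\in A(Z,Z')$.
\end{quote}
Suppose this fails for some $Z$ and~$Z'$, and let $t\in A(Z,Z')$ be a maximal counterexample. As $r$ is below $Z'$ and $t^*$ is below~$P$, Lemma~\ref{lem:exchange} applies to $t$ and $r$ and yields
\[ c:=r\wedge t\in A(P,Q). \]
We have $c\ple r$ by~\ref{C2}, hence $c\in Z'$ by~\ref{C1}, and hence $c\ple t$ by~\ref{C2}. We shall show that $c$ is $Q$-tight. Then $c=r$ by the choice of~$r$, which gives the contradiction $r\vee t=t\in A(Z,Z')$.

So let $c^*\in X$, and let $u\in A(X,Y)$ be below~$Q$. Since $r^*\ple c^*$ and $t^*\ple c^*$, we know that $r^*\in X$ and that $t^*$ is below~$X$. As $r$ is $Q$-tight, $v:=r\sqcap u$ exists and lies in $A(X,Y)$. It is below $Z'$ because $v\ple r$. By Lemma~\ref{lem:exchange}, therefore,
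\[ t\vee v\in A(Z,Z')\quad\text{or}\quad t\wedge v\in A(X,Y). \]

Suppose that $t':=t\vee v$ lies in $A(Z,Z')$. Pick $p\in P\cap S_k$ with $t^*\ple p$. Then $p^*\ple t$, so $p^*\in Z'$ by \ref{C1} and $p^*\ple t'$ by~\ref{C2}. Thus $(t')^*$ is below~$P$. Moreover $r\vee t'=r\vee t$, as $v\le r$. So $t'$ is also a counterexample, and $t'=t$ by maximality. This means that $t\wedge v=v$.

In either case, then, $t\wedge v\in A(X,Y)$. This separation is the infimum of $\{r,t,u\}$ in~$S_n$, and thus equals $c\sqcap u$. Hence $c$ is $Q$-tight.
\end{proof}

To see that the minimal tight separations are nested, we need to know that tightness passes to certain infima.

\begin{LEM}\label{lem:meet}
Let $r$ be $Q$-tight and $s$ be $R$-tight. If $s\in Q$, and some profile $P$ contains both $r^*$ and~$s^*$, then $r\sqcap s$ exists and is $R$-tight.
\end{LEM}

\begin{proof}
The separation $s$ lies in $A(P,R)$ and is below~$Q$. So $c:=r\sqcap s$ exists and lies in $A(P,R)$. By \ref{C2} we have $c\ple r$ and $c\ple s$.

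Let $c^*\in X$, and let $u\in A(X,Y)$ be below~$R$. Then $r^*,s^*\in X$ by~\ref{C1}. As $s$ is $R$-tight, $v:=s\sqcap u$ exists and lies in $A(X,Y)$. It is below $Q$ since $v\ple s\in Q$. As $r$ is $Q$-tight, $r\sqcap v$ exists and lies in $A(X,Y)$ too. This is the infimum of $\{r,s,u\}$ in~$S_n$, so it equals $c\sqcap u$.
\end{proof}

Let $\sigma$ be the set of minimal elements of the set of all tight separations. It is non-empty by Lemma~\ref{lem:exists}. For $r\in\sigma$ put $\cP_r:=\{P\in\cP: r^*\in P\}$. As $r\in D$, this is a non-empty proper subset of~$\cP$.

\begin{LEM}\label{lem:star}
For every $r\in\sigma$ and $P\in\cP_r$ the separation $r^*$ is $P$-tight. Distinct $r,s\in\sigma$ satisfy $\cP_r\cap\cP_s=\emptyset$ and $s\le r^*$.
\end{LEM}

\begin{proof}
Let $r\in\sigma$ be $Q$-tight. For every $P\in\cP_r$ it is minimal among the $Q$-tight elements of $A(P,Q)$, so the first assertion follows from Lemma~\ref{lem:exists}.

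We claim that all profiles in $\cP_r$ agree on~$S_k$. If $P,R\in\cP_r$ do not, Lemma~\ref{lem:exists} provides an $R$-tight $t\in A(P,R)$ whose inverse is $P$-tight. Swapping $P$ with $R$ and $t$ with $t^*$ if necessary, we may assume that $t\in Q$. By Lemma~\ref{lem:meet} the separation $r\sqcap t$ is $R$-tight, and by the minimality of $r$ it equals~$r$. Thus $r\in R$, contrary to $R\in\cP_r$. This proves the claim, for every element of~$\sigma$.

Now let $s\in\sigma\sm\{r\}$, and suppose that there is some $P\in\cP_r\cap\cP_s$. Since $r\in S_k$ distinguishes $P$ and~$Q$, the claim for $s$ shows that $Q\notin\cP_s$, that is, $s\in Q$. Then $r\sqcap s$ is tight by Lemma~\ref{lem:meet}, so it equals both $r$ and~$s$, a contradiction.

Finally, pick $P\in\cP_s$ and $P'\in\cP_r$. Then $r^*$ is $P'$-tight, $s\in P'$, and $P$ contains both $r$ and~$s^*$. By Lemma~\ref{lem:meet} the separation $r^*\sqcap s$ is tight. It therefore equals~$s$, which means that $s\le r^*$.
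\end{proof}

\section{The canonical tree of tangles}\label{sec:main}

We shall put $\sigma$ into our tree of tangles and then treat separately each of the parts into which $\sigma$ divides~$\cP$. For $\tau\sub U$ let
\begin{align*}
U[\tau]&:=\{\,t\in U:\text{ for each $r\in\tau$ we have $t\le r$ or $t^*\le r$}\,\},\\
\cP[\tau]&:=\{\,X\in\cP: r^*\in X\text{ for each }r\in\tau\,\}.
\end{align*}
The set $U[\tau]$ contains the least element of $U$ and is closed under~${}^*$. It is closed under meets as well. Indeed, let $t,t'\in U[\tau]$ and $r\in\tau$. If $t\le r$ or $t'\le r$, then $t\wedge t'\le r$; otherwise $(t\wedge t')^*=t^*\vee(t')^*\le r$. Hence $U[\tau]$ is a universe with the joins and meets of~$U$.

The following lemma, in which we keep the assumptions of Section~\ref{sec:tight}, moves a self-supporting set into such a smaller universe.

\begin{LEM}\label{lem:shift}
Let $\tau$ be a set of tight separations with $r^*\le r'$ for all distinct $r,r'\in\tau$. If there is a self-supporting set for~$\cP$, then $U[\tau]$ contains a self-supporting set for $\cP[\tau]$.
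\end{LEM}

\begin{proof}
We may assume that $\cP[\tau]$ has at least two elements, as otherwise the empty set will do. For each $r\in\tau$ pick a profile $Q_r$ such that $r$ is $Q_r$-tight. Distinct $r,r'\in\tau$ satisfy $r^*\ne r'$, since $\cP[\tau]\ne\emptyset$. Hence $r^*\in Q_{r'}$ by~\ref{C1}.

Call a set $W\sub D(\cP[\tau])$ \emph{suitable} if it is closed under~${}^*$, is self-supporting for $\cP[\tau]$, and each of its elements has, for each $r\in\tau$, an orientation below~$Q_r$.

Let us first find a suitable set. Let $W_0$ be self-supporting for~$\cP$; we may assume that it is closed under~${}^*$. Then $W_0\cap D(\cP[\tau])$ is self-supporting for $\cP[\tau]$. To see that it is suitable, let $r\in\tau$ and $t\in W_0\cap A(X,Y)$ with $X,Y\in\cP[\tau]$. If $|t|=k$, then $Q_r$ contains an orientation of~$t$. Otherwise $X$ and $Y$ agree on~$S_k$. Since $r$ distinguishes $X$ and~$Q_r$, we have $\kappa(X,Q_r)=k$, and $t$ is nested with some $q\in W_0\cap A(X,Q_r)$. No orientation $t'$ of $t$ satisfies $t'\le q^*$: as $|t|\ne|q|$ and $q^*\in X\cap Y$, it would lie in both $X$ and $Y$ by~\ref{C1}. So some orientation $t'$ satisfies $t'\ple q$, and is below~$Q_r$.

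Now let $W$ be suitable and $r\in\tau$. If $u\in W$ is below $Q_r$ and lies in $A(X,Y)$ with $X,Y\in\cP[\tau]$, then $r\sqcap u$ exists and lies in $A(X,Y)$, by tightness. Let $W^r$ consist of all these separations $r\sqcap u$ and their inverses. Then $W^r$ is a subset of $D(\cP[\tau])\cap U[\{r\}]$ which efficiently distinguishes $\cP[\tau]$. We claim that
\begin{enumerate}[label=(\alph*)]
\item $W^r$ is self-supporting for $\cP[\tau]$;
\item for every $r'\in\tau$, each element of $W^r$ has an orientation below $Q_{r'}$;
\item for every $r'\in\tau\sm\{r\}$, if $W\sub U[\{r'\}]$ then $W^r\sub U[\{r'\}]$.
\end{enumerate}
This will prove the lemma. Indeed, $W^r$ is suitable by (a) and~(b), so we can perform the operation $W\mapsto W^r$ for all $r\in\tau$ in turn, and by (c) the final set lies in~$U[\tau]$. To prove the three claims, fix $v=r\sqcap u$, where $u\in W$ and $u\ple p\in Q_r\cap S_k$.

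For (a), let two profiles in $\cP[\tau]$ be given. Some $t\in W$ nested with $u$ distinguishes them efficiently, and we may assume that $t$ is below~$Q_r$. Then $r\sqcap t\in W^r$ distinguishes them efficiently too. If $t\le u$ or $u\le t$, then $r\sqcap t$ is comparable with~$v$. If $t\le u^*$, then $r\sqcap t\le u^*\le v^*$. If none of these holds, then $t^*\le u\le p$, and $t\ne p$ because $u\not\le t$. Thus $t^*$ is also below~$Q_r$. In this case $r\sqcap t^*\in W^r$ efficiently distinguishes the given profiles, and $r\sqcap t^*\le v$.

For (b), note that $v\ple r$, which settles the case $r'=r$. Let $r'\ne r$. We may assume that $|u|=|v|>k$, since otherwise $Q_{r'}$ orients~$v$. The relations $\le$ and $\ple$ then coincide between orientations of $u$ or $v$ and elements of~$S_k$. If $u$ is below $Q_{r'}$, then so is~$v$. If not, then $u^*\le q$ for some $q\in Q_{r'}\cap S_k$, and $q\ne p$. From $q^*\le u\le p$ we obtain $q^*\ple p$, so $q^*\in Q_r$ by~\ref{C1}. Hence $q^*$ lies in $A(Q_{r'},Q_r)$ and is below~$Q_r$. As $r^*\in Q_{r'}$ and $r$ is $Q_r$-tight, $y:=r\sqcap q^*$ exists and lies in $A(Q_{r'},Q_r)$. Now $y\le r$ and $y\le u$, so $y\le v$. Thus $v^*\le y^*\in Q_{r'}\cap S_k$, and $v^*$ is below~$Q_{r'}$.

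For (c), suppose that $u\le r'$ or $u^*\le r'$. In the first case $v\le r'$. In the second case $(r')^*$ is a lower bound in $S_n$ of both $u$ and~$r$. Hence $(r')^*\le v$, that is, $v^*\le r'$.
\end{proof}

We can now prove our main result.

\mainThm*

\begin{proof}
The last sentence will follow from Lemma~\ref{lem:robust} in the next section. Clearly (iii) implies~(i). Every tree of tangles is self-supporting, so (i) implies~(ii). It remains to construct, for every pair $(\cS,\cP)$ with the exchange property and~(ii), a tree of tangles $N(\cS,\cP)$ that commutes with isomorphisms. We do so by recursion on~$|\cP|$.

Two profiles in $\cS$ that are not distinguishable are comparable under inclusion. If $P\sub P'$ and $Q\sub Q'$, where $P$ and $Q$ are distinguishable, then $A(P,Q)=A(P',Q')$. Replacing $\cP$ by the set of its maximal elements thus does not change the collection of the sets $A(P,Q)$, and it commutes with isomorphisms. So we may assume that the profiles in $\cP$ are pairwise distinguishable. If $|\cP|\le1$, let $N(\cS,\cP):=\emptyset$.

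Otherwise let $\sigma$ be as in Section~\ref{sec:tight}, and put
\[ \sigma^*:=\{r^*:r\in\sigma\},\qquad T:=\{\,\{r\}:r\in\sigma\,\}\cup\{\sigma^*\}. \]
By Lemma~\ref{lem:star}, every $\tau\in T$ satisfies the premise of Lemma~\ref{lem:shift}. We have $\cP[\{r\}]=\cP_r$, while $\cP[\sigma^*]$ consists of the profiles that lie in no~$\cP_r$. The sets $\cP[\tau]$ with $\tau\in T$ are therefore disjoint proper subsets of $\cP$ whose union is~$\cP$.

For $\tau\in T$ let
\[ \cS_\tau:=(S_1\cap U[\tau],\dots,S_n\cap U[\tau]),\qquad \cP_\tau:=\{\,X\cap U[\tau]:X\in\cP[\tau]\,\}. \]
Then $\cS_\tau$ is a sequence of submodular separation systems in the universe $U[\tau]$, in which each separation has the same level as before, and $\cP_\tau$ is a set of profiles in~$\cS_\tau$. By Lemma~\ref{lem:shift} there is a self-supporting set for $\cP[\tau]$ in~$U[\tau]$. In particular $U[\tau]$ meets $A(X,Y)$ for all distinct $X,Y\in\cP[\tau]$, so
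\[ A(X\cap U[\tau],\,Y\cap U[\tau])=A(X,Y)\cap U[\tau]. \]
It follows that $(\cS_\tau,\cP_\tau)$ has the exchange property and satisfies~(ii). We may thus define
\[ N(\cS,\cP):=\sigma\cup\sigma^*\cup\bigcup_{\tau\in T}N(\cS_\tau,\cP_\tau). \]

This is a subset of $D(\cP)$ closed under~${}^*$. Two profiles in the same set $\cP[\tau]$ are efficiently distinguished by an element of $N(\cS_\tau,\cP_\tau)$. Two profiles in different sets $\cP[\tau]$ are distinguished by some $r\in\sigma$, and efficiently so because $|r|=k$.

To see that $N(\cS,\cP)$ is nested, recall that $\sigma$ and each $N(\cS_\tau,\cP_\tau)$ are nested. Let $r\in\sigma$. Every element of $U[\{r\}]$ has an orientation $t\le r$. For every other $\tau\in T$, every element of $U[\tau]$ has an orientation $t'\le r^*$; for $\tau=\sigma^*$ this holds by definition, and otherwise by Lemma~\ref{lem:star}. Both $t$ and $t'$ are nested with~$r$, and they are nested with each other as $t\le r\le(t')^*$. This covers all remaining pairs.

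Finally, let $\varphi$ be an isomorphism from $(\cS,\cP)$ to another such pair. It preserves levels, the sets $A(P,Q)$, the relation of being below a profile, and infima in~$S_n$. It therefore preserves tightness, and so it maps $\sigma$ to the corresponding set of the other pair. Since $S_n\cap U[\tau]$ is defined by the order and involution of $S_n$ alone, $\varphi$ restricts to an isomorphism from $(\cS_\tau,\cP_\tau)$ to $(\cS'_{\varphi(\tau)},\cP'_{\varphi(\tau)})$ for each $\tau\in T$. By induction, $\varphi(N(\cS,\cP))=N(\cS',\cP')$.
\end{proof}

Condition (ii) is easy to test. Start with $W=D(\cP)$, and repeatedly delete any $w\in W$ for which the elements of $W$ nested with $w$ fail to distinguish $\cP$ efficiently. No element of a self-supporting subset of $D(\cP)$ is ever deleted. So (ii) holds if and only if the set left at the end efficiently distinguishes~$\cP$. Under the exchange property, the existence of a tree of tangles can thus be decided in time polynomial in $|S_n|$ and~$|\cP|$.

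\section{Applications}\label{sec:appl}

\subsection{Robust profiles}\label{sec:robust}

By what we have proved so far, a canonical tree of tangles exists as soon as we can find any tree of tangles. A convenient tool for this is the Splinter Lemma of Elbracht, Kneip and Teegen:

\begin{LEM}[{\cite[Lemma~1.5]{EKT}}]\label{lem:splinter}
Let $B_1,\dots,B_m$ be non-empty subsets of a universe, each closed under~${}^*$. Suppose that any two crossing separations $r\in B_i\sm B_j$ and $s\in B_j\sm B_i$ have a corner in $B_i\cup B_j$. Then some nested subset of $B_1\cup\dots\cup B_m$ meets every~$B_i$.
\end{LEM}

The next argument is the one used for Theorem~\ref{thm:EKT} in~\cite{EKT}. We include it to show that the exchange property serves as well as compatibility.

\begin{LEM}\label{lem:robust}
Let $\cP$ be a robust set of profiles in a sequence $\cS$ which is compatible or has the exchange property for~$\cP$. Let $r\in A(P,P')$ and $s\in A(Q,Q')$ cross, where $P,P',Q,Q'\in\cP$ and $|r|\le|s|$. Then $r$ efficiently distinguishes $Q$ and~$Q'$, or some corner of $r$ and $s$ efficiently distinguishes $P$ and $P'$ or $Q$ and~$Q'$. Consequently $\cP$ has a tree of tangles.
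\end{LEM}

\begin{proof}
Both $Q$ and $Q'$ orient~$r$. If they do so differently, $r$ distinguishes them efficiently. Otherwise we may assume that $r\in Q\cap Q'$, swapping $r$ with $r^*$ and $P$ with $P'$ if necessary.

If $|r\vee s|\le|s|$, then $r\vee s\in Q'$ by~\eqref{P}, and $(r\vee s)^*\in Q$ by \ref{C2} and~\ref{C1}. So $r\vee s\in A(Q,Q')$. Likewise, if $|r\vee s^*|\le|s|$, then $r\vee s^*\in A(Q',Q)$.

Suppose, then, that both these corners have level greater than~$|s|$. Either of our assumptions on $\cS$ implies that the other two corners have level at most~$|r|$. By robustness, $r^*\vee s'\in P$ for some orientation $s'$ of~$s$. The inverse of this corner lies in $P'$ by \ref{C2} and~\ref{C1}, so it efficiently distinguishes $P$ and~$P'$.

The sets $A(P,Q)\cup A(Q,P)$ for distinguishable $P,Q\in\cP$ thus satisfy the premise of Lemma~\ref{lem:splinter}. Closing the resulting nested set under ${}^*$ gives a tree of tangles.
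\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

For $n=1$ the exchange property follows from submodularity. So does the robustness of every set of profiles: given $r^*\in P$ and~$s$, choose the orientation $s'$ of $s$ that lies in~$P$. Then either $r^*\vee s'$ lies in $S_1$ and hence in~$P$, or the opposite corner $r\vee(s')^*$ lies in~$S_1$. Theorem~\ref{thm:EK} is therefore the case $n=1$ of Theorem~\ref{thm:main}.

\subsection{Submodular order functions}

Let $f\colon U\to\mathbb{R}_{\ge0}$ be a submodular order function, so that $f(s)=f(s^*)$ and $f(r\vee s)+f(r\wedge s)\le f(r)+f(s)$ for all $r,s\in U$. Let $a_1<\dots<a_n$ be its values, and put $S_i:=\{s\in U:f(s)\le a_i\}$. Profiles and efficiency in this sequence have their usual meaning. If $f(r\vee s)>f(r)$, then $f(r\wedge s)<f(s)$. So \eqref{E} holds for all $r,s\in U$, and in particular each $S_i$ is submodular. Theorem~\ref{thm:main} now gives the following:

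\begin{THM}\label{thm:order}
A set of profiles in a universe with a submodular order function has a canonical tree of tangles if and only if it has any tree of tangles, and this is the case if and only if there is a self-supporting set for it.\qed
\end{THM}

In particular, the canonicity in Theorem~\ref{thm:DHL} follows from the non-canonical version of that theorem. But Theorem~\ref{thm:order} also applies to sets that are not robust. The following example is a variation on the non-robust blocks in~\cite{CDHS,CG}. Recall that the separations $(A,B)$ of a graph form a universe in which $(A,B)^*=(B,A)$ and $(A,B)\vee(A',B')=(A\cup A',B\cap B')$, with the submodular order function $|A\cap B|$.

\begin{EX}
Take three cliques $K_1,K_2,K_3$ of eleven vertices each, with $|K_1\cap K_2|=5$, $|K_2\cap K_3|=4$ and $K_1\cap K_3=\emptyset$. Add a vertex $z$ with two neighbours in $K_2\sm(K_1\cup K_3)$ and two in $K_3\sm K_2$. Let $V$ be the vertex set of this graph, and let $b$ consist of $z$ and its neighbours. The separations
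\[ r:=(b,\,V\sm\{z\}),\quad s:=(K_1\cup K_2\cup\{z\},\,K_3\cup\{z\}),\quad t:=(K_1,\,K_2\cup K_3\cup\{z\}) \]
have orders $4$, $5$ and~$5$. Up to orientation, $r$ is the only separation of order at most $4$ with no side equal to~$V$. Hence the separations $(A,B)$ of order at most $4$ with $b\sub B$ form a profile~$P$. Those of order at most $5$ with $K_i\sub B$ form a profile~$Q_i$.

The nested set $\{r,t\}$ efficiently distinguishes $\{P,Q_1,Q_3\}$, so Theorem~\ref{thm:order} applies to this set of profiles. But it is not robust. Indeed, $s$ efficiently distinguishes $Q_1$ and~$Q_3$, both $r\vee s$ and $r\vee s^*$ have order~$6$, and neither $r^*\vee s$ nor $r^*\vee s^*$ lies in~$P$, as their second sides have only three vertices.

The set $\{P,Q_2,Q_3\}$, on the other hand, has no tree of tangles: this would have to contain both $r$ and~$s$, which cross.
\end{EX}

\subsection{Clique separations}

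A canonical tree-of-tangles theorem for clique separations, ranked by the size of their separators, was proved in~\cite[Section~6.2]{EKT}. Theorem~\ref{thm:main} allows us to rank the separators in any way that respects inclusion.

\begin{THM}\label{thm:cliques}
Let $\cK_1\sub\dots\sub\cK_n$ be sets of cliques of a graph~$G$, each closed under taking subsets, and let $S_i$ be the set of all separations $(A,B)$ of $G$ with $A\cap B\in\cK_i$. Then every set of profiles in $(S_1,\dots,S_n)$ has a canonical tree of tangles.
\end{THM}

\begin{proof}
Let $r=(A,B)$ and $s=(A',B')$ lie in~$S_n$. Since their separators are cliques, we can reorient them so that $A\cap B\sub A'$ and $A'\cap B'\sub A$. The separator of $r\vee s$ is then contained in both $A\cap B$ and $A'\cap B'$. The separator of $r\vee s^*$ is contained in $A\cap B$, and that of $r^*\vee s$ in $A'\cap B'$. Hence
\[ |r\vee s|\le\min\{|r|,|s|\},\qquad |r\vee s^*|\le|r|,\qquad |r^*\vee s|\le|s|. \]
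Each pair of opposite corners thus contains one of level at most $\min\{|r|,|s|\}$. So the $S_i$ are submodular, and \eqref{E} holds for any two elements of~$S_n$.

Furthermore, three corners have level at most $\max\{|r|,|s|\}$. The case in the proof of Lemma~\ref{lem:robust} that uses robustness therefore never occurs, and that proof yields a tree of tangles for every set of profiles. By Theorem~\ref{thm:main} there is a canonical one.
\end{proof}

\section{Compatible sequences}\label{sec:compatible}

We finally turn to the hypotheses of Theorem~\ref{thm:EKT}, and ask how much symmetry a tree of tangles can retain when the exchange property fails.

\subsection{A sequence without a canonical tree of tangles}

\pentagonThm*

\begin{proof}
Let $U$ be the set of subsets of $\mathbb{Z}_5$, ordered by inclusion and with complementation as its involution. We write subsets as strings, such as $01$ for $\{0,1\}$. Let $S_1$ consist of
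\[ \emptyset,\quad 1,\quad 4,\quad 01,\quad 04,\quad 23 \]
and their complements. Obtain $S_2$ from $S_1$ by adding $0$, $12$, $34$ and their complements. Both systems are invariant under the reflection $\rho\colon x\mapsto-x$.

Up to orientation there are five crossing pairs in~$S_2$: the three in the following table, and the images of the last two under~$\rho$. Levels are given in brackets.
\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{\text{crossing pair}}&\multicolumn{2}{c|}{\text{opposite corners}}&\multicolumn{2}{c}{\text{opposite corners}}\\ \hline
01\ [1]&04\ [1]& 0\ [2]&23\ [1]& 1\ [1]&4\ [1]\\
01\ [1]&12\ [2]& 1\ [1]&34\ [2]& 0\ [2]&2\ [\infty]\\
23\ [1]&12\ [2]& 2\ [\infty]&04\ [1]& 3\ [\infty]&1\ [1]
\end{array}
\]
Two nested sets are comparable, or have meet $\emptyset$, or have join~$\mathbb{Z}_5$. Together with the table this shows that $S_1$ and $S_2$ are submodular, which also gives compatibility for $i=j$. Now let $r\in S_1$ and $s\in S_2$. If they are nested, then $r$ and $\emptyset$ are two of their corners in~$S_1$. If they cross, the table shows two corners in $S_1$ or three in~$S_2$. Hence $\cS$ is compatible.

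Let $\cP$ consist of the three profiles
\[ P:=\{s\in S_1:0\notin s\},\qquad Q:=\{s\in S_2:2\notin s\},\qquad Q':=\{s\in S_2:3\notin s\}. \]
Up to orientation, the separations distinguishing $Q$ and $Q'$ are $12$ and~$34$. Those distinguishing $P$ from~$Q$, or from~$Q'$, are $01$, $04$ and~$23$.

Let us check that $\cP$ is robust. The three profiles in the definition of robustness are necessarily distinct, and all of them orient~$r$. So $r\in S_1$, and $r$ does not distinguish $Q$ and~$Q'$. We therefore only have to consider $r\in Q\cap Q'$ with $r^*\in P$, that is, $r\in\{01,04,014\}$. By symmetry we may take $s=12$. If $r=01$, then $r\vee s=012\in S_2$. If $r=04$, then $r\vee s^*=034\in S_2$. If $r=014$, then $r^*\vee s=123\in P$. Thus $\cP$ is robust.

The reflection $\rho$ fixes $P$ and swaps $Q$ with~$Q'$, so it is an automorphism of $(\cS,\cP)$. A set that is invariant under $\rho$ and distinguishes $Q$ and $Q'$ contains orientations of both $12$ and~$34$. But $01$ and $23$ cross~$12$, while $04$ crosses~$34$. If the set is nested, it therefore cannot distinguish $P$ and~$Q$.
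\end{proof}

In this example \eqref{E} fails only at the opposite corners $0$ and $2$ in the second row of the table, and at their mirror images. Adding the set $0$ and its complement to $S_1$ would restore it.

\subsection{Automorphisms that fix the profiles}

For our last result we run the Splinter Lemma on the fixed separations only. To find enough of these we take infima of maximal elements, an idea from~\cite{EK}.

\fixedThm*

\begin{proof}
Let $\Gamma$ be the group of these automorphisms, and let $F$ be the set of all elements of $S_n$ fixed by~$\Gamma$. Then $F$ is closed under~${}^*$. If a join or meet of elements of $F$ lies in~$S_n$, then it is their supremum or infimum in~$S_n$, and so it lies in~$F$.

We claim that $F$ meets $A(P,Q)$ for all distinguishable $P,Q\in\cP$. For any $r,s\in A(P,Q)$, one of $r\vee s$ and $r\wedge s$ has level at most $\kappa(P,Q)$ by submodularity. It then lies in $A(P,Q)$ by \eqref{P}, \ref{C2} and~\ref{C1}. Let $m_1,\dots,m_\ell$ be the maximal elements of $A(P,Q)$, and put $c_j:=m_1\wedge\dots\wedge m_j$. Every $c_j$ lies in $A(P,Q)$, by induction on~$j$: either $c_{j+1}=c_j\wedge m_{j+1}$ lies in $A(P,Q)$ as desired, or $c_j\vee m_{j+1}$ does, in which case $c_j\le m_{j+1}$ and $c_{j+1}=c_j$. Since $\Gamma$ maps $A(P,Q)$ to itself, it permutes $m_1,\dots,m_\ell$ and fixes their infimum~$c_\ell$. This proves the claim.

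The sets $F\cap(A(P,Q)\cup A(Q,P))$ are thus non-empty. For crossing $r,s\in F$, any corner provided by Lemma~\ref{lem:robust} lies in $S_n$ and hence in~$F$. So these sets satisfy the premise of Lemma~\ref{lem:splinter}, which yields a tree of tangles contained in~$F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albrechtsen} S.~Albrechtsen, \emph{Refining trees of tangles in abstract separation systems: inessential parts}, arXiv:2302.01808.

\bibitem{vBD} H.~von Bergen and R.~Diestel, \emph{Tangle structure trees II: trees of tangles and tangle-tree duality}, arXiv:2603.17756.

\bibitem{CDHS} J.~Carmesin, R.~Diestel, F.~Hundertmark and M.~Stein, \emph{Connectivity and tree structure in finite graphs}, Combinatorica \textbf{34} (2014); arXiv:1105.1611.

\bibitem{CG} J.~Carmesin and P.~Gollin, \emph{Canonical tree-decompositions of a graph that display its $k$-blocks}, arXiv:1506.02904.

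\bibitem{CK} J.~Carmesin and J.~Kurkofka, \emph{Entanglements}, arXiv:2205.11488.

\bibitem{ASS} R.~Diestel, \emph{Abstract separation systems}, Order \textbf{35} (2018).

\bibitem{DEW} R.~Diestel, J.~Erde and D.~Wei{\ss}auer, \emph{Structural submodularity and tangles in abstract separation systems}, J.~Combin. Theory Ser.~A \textbf{167} (2019); arXiv:1805.01439.

\bibitem{DHL} R.~Diestel, F.~Hundertmark and S.~Lemanczyk, \emph{Profiles of separations: in graphs, matroids and beyond}, Combinatorica \textbf{39} (2019); arXiv:1110.6207.

\bibitem{DO} R.~Diestel and S.~Oum, \emph{Tangle-tree duality in abstract separation systems}, Adv. Math. \textbf{377} (2021).

\bibitem{EK} C.~Elbracht and J.~Kneip, \emph{A canonical tree-of-tangles theorem for structurally submodular separation systems}, arXiv:2009.02091.

\bibitem{EKT} C.~Elbracht, J.~Kneip and M.~Teegen, \emph{Trees of tangles in abstract separation systems}, arXiv:1909.09030.

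\bibitem{Structure} C.~Elbracht, J.~Kneip and M.~Teegen, \emph{The structure of submodular separation systems}, arXiv:2103.13162.

\bibitem{MS} P.~Milgrom and C.~Shannon, \emph{Monotone comparative statics}, Econometrica \textbf{62} (1994).

\bibitem{GMX} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J.~Combin. Theory Ser.~B \textbf{52} (1991).

\end{thebibliography}

\end{document}
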